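# A short proof of Chan's theorem on two-term tilting complexes and simple-minded systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan proved that every simple-minded system of a self-injective Nakayama algebra comes from a two-term tilting complex, determined when this correspondence is bijective, and showed that it respects mutation. We give a direct proof that classifies neither the complexes nor the systems. Given a simple-minded system, take its members of length at most half the Loewy length. The torsion class they generate is the torsion class of the required tilting complex.

## 1. The theorem

Let $k$ be an algebraically closed field. Modules are finite-dimensional, and objects are considered up to isomorphism. For $n,\ell\ge1$, let $A=A_n^\ell$ be the basic connected self-injective Nakayama algebra with $n$ simple modules and Loewy length $\ell+1$. Put $e=\gcd(n,\ell)$. We write $\nu$ for the Nakayama functor, $\Omega$ for the syzygy and $D$ for the $k$-dual.

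A *simple-minded system* (sms) [KL, D] is a set $\mathcal S$ of objects of $\underline{\mathrm{mod}}\,A$ such that:

- for $S,S'\in\mathcal S$, the space $\underline{\mathrm{Hom}}(S,S')$ is $k$ if $S=S'$ and is $0$ otherwise;
- the extension closure $\langle\mathcal S\rangle$ is all of $\underline{\mathrm{mod}}\,A$.

We represent the members by indecomposable non-projective modules. Let $\mathsf{sms}(A)$ be the set of these systems. Let $\mathsf{2tilt}(A)$ be the set of basic tilting complexes concentrated in degrees $-1$ and $0$. In particular, $A$ and $A[1]$ are different elements.

Let $T$ be any basic tilting complex, with endomorphism algebra $E_T$. There is a standard equivalence $\Phi_T:D^b(\mathrm{mod}\,A)\to D^b(\mathrm{mod}\,E_T)$ sending $T$ to $E_T$. The algebra $E_T$ is connected, non-semisimple and self-injective [AR], and $\Phi_T$ induces a triangle equivalence of stable categories [R1]. Define $\mathfrak F(T)\in\mathsf{sms}(A)$ to be the preimage of the set of simple $E_T$-modules under this stable equivalence.

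As in [C], mutations are taken at $\nu$-orbits. When $A$ is symmetric, an orbit is a single object.

- Write $T=X\oplus M$, where $X$ is the sum of a $\nu$-orbit of indecomposable summands. Then $\mu_X^-(T)$ is the sum of $M$ and the cone of a minimal left $\operatorname{add}M$-approximation of $X$. It is again a basic tilting complex [AI, CKL].
- Let $\mathcal X$ be a $\nu$-orbit in an sms $\mathcal S$. Then $\mu^-_{\mathcal X}(\mathcal S)$ consists of $\Omega^{-1}\mathcal X$ and one object $S^*$ for each $S\in\mathcal S\setminus\mathcal X$. This object is defined by a triangle $\Omega S\to Z\to S^*\to S$ whose first map is a minimal left $\langle\mathcal X\rangle$-approximation.

The *exchange quiver* of $\mathsf{2tilt}(A)$ or $\mathsf{sms}(A)$ has one arrow for each such mutation that stays in the set.

**Theorem.**

1. *The map $\mathfrak F:\mathsf{2tilt}(A)\to\mathsf{sms}(A)$ is surjective.*
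2. *It is injective if and only if $\ell\ne e$.*
3. *For every basic tilting complex $T$, there is a canonical bijection $X\mapsto\mathcal X$ from the $\nu$-orbits of indecomposable summands of $T$ to the $\nu$-orbits in $\mathfrak F(T)$, and*
$$\mathfrak F(\mu_X^-(T))=\mu_{\mathcal X}^-(\mathfrak F(T)).$$
*In particular, if $\ell\neq e$, the exchange quiver of $\mathsf{2tilt}(A)$ embeds in that of $\mathsf{sms}(A)$.*
4. *Unless $\ell=e=2$, no other orbit in $\mathfrak F(T)$ satisfies this equation.*

This is Theorem 1.1 of Chan [C], where the place of mutation is said to be "(unique)". Parts (3) and (4) cover both readings of that word. The orbit is always canonically determined by $X$, and it is determined by the equation alone unless $\ell=e=2$. Section 7 shows that this exception is necessary.

### Previous work

Chan's proof is the only earlier proof of (1) and (2) that I know. It uses:

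- the results of [CKL] that sms's are Riedtmann's configurations and are images of simple modules under stable equivalences;
- Riedtmann's insertion construction and a pruning procedure for Brauer trees;
- Adachi's classification of two-term complexes by triangulations [Ad];
- the star-to-tree complexes of Schaps–Zakay-Illouz and Rickard–Schaps, and mutation of Brauer trees;
- Asashiba's description of stable autoequivalences;
- covering theory for the non-symmetric case, and two enumerations for non-injectivity.

Guo, Liu, Ye and Zhang later constructed all sms's of $A$ from non-crossing partitions [GLYZ2], using their characterisation of sms's [GLYZ1] and a case analysis of arcs. The elementary Hom criterion and length bound used below have counterparts in [GLYZ2, §2].

The $\nu$-stability of sms's is known and goes back to Riedtmann's periodicity of configurations [Rie, CKL, GLYZ1]. The mutation formula is a general fact, due to Okuyama and Dugas [D]; see also [KY]. We prove both directly.

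### What is new

The proof below uses none of the six ingredients listed above. It constructs a right inverse of $\mathfrak F$ by one rule, valid for all $n$ and $\ell$:

> Send $\mathcal S$ to the two-term complex whose torsion class is generated by the members of $\mathcal S$ of length at most $(\ell+1)/2$.

Parts (1) and (2) follow from two short lemmas and are proved by the end of Section 5, without mutation or enumeration. The only facts we assume about Nakayama algebras are the textbook descriptions of their modules and homomorphisms and, for part (4), of their almost split sequences.

Describing a two-term complex by the bricks in its heart follows Asai [As]. Lifting sms's to the derived category through a fundamental domain was used for negative cluster categories of hereditary algebras in [IJ, CPP]. We use these ideas but no theorem from those papers.

## 2. Standard facts

We use three general results.

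**(F1) Auslander–Reiten duality** [ASS, Ch. IV]. Over a self-injective algebra,
$$\underline{\mathrm{Hom}}(N,\nu\Omega M)\cong D\,\underline{\mathrm{Hom}}(M,N).$$

**(F2)** Over a self-injective algebra, a basic silting complex $T$ is tilting if and only if $\nu T\cong T$ ([AR]; [Ai, Theorem A.4]). Standard derived equivalences commute with $\nu$ [R2].

For a silting complex $T$, put
$$\mathcal H_T=\{Z\in D^b(\mathrm{mod}\,A):\operatorname{Hom}(T,Z[i])=0\text{ for all }i\ne0\}.$$
This is the heart of a t-structure. If $T$ is tilting, it is $\Phi_T^{-1}(\mathrm{mod}\,E_T)$.

**(F3)** ([AIR, Theorems 2.7 and 3.2] and [HKM]; see [BZ, §2] for this formulation.) Over a representation-finite algebra, basic two-term silting complexes $T$ correspond bijectively to torsion pairs $(\mathcal T,\mathcal F)$ in the module category, by
$$\mathcal T=\{M:\operatorname{Hom}(T,M[1])=0\},\qquad \mathcal F=\{M:\operatorname{Hom}(T,M)=0\}.$$
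The heart $\mathcal H_T$ consists of the complexes $Z$ with $H^0Z\in\mathcal T$, $H^{-1}Z\in\mathcal F$ and no other cohomology. Moreover, $(\mathcal F[1],\mathcal T)$ is a torsion pair in $\mathcal H_T$.

For a tilting complex $T$, let $\mathcal L_T$ be the set of simple objects of $\mathcal H_T$. By definition, $\mathfrak F(T)$ is the image of $\mathcal L_T$ under the quotient functor $D^b(\mathrm{mod}\,A)\to\underline{\mathrm{mod}}\,A$. If $T$ is two-term, each simple object lies in $\mathcal T$ or in $\mathcal F[1]$, by (F3). Hence
$$\mathcal L_T=\mathcal U_T\sqcup\mathcal V_T[1],\qquad \mathfrak F(T)=\mathcal U_T\sqcup\Omega^{-1}\mathcal V_T \tag{2.1}$$
for sets $\mathcal U_T\subseteq\mathcal T$ and $\mathcal V_T\subseteq\mathcal F$ of non-projective modules.

A *semibrick* is a set of modules with endomorphism ring $k$ and no nonzero maps between distinct members. Both $\mathcal U_T$ and $\mathcal V_T$ are semibricks by Schur's lemma, and both are $\nu$-stable by (F2).

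We also need a consequence of the definition of an sms $\mathcal S$.

**(W)** *Every non-projective module $M$ has a nonzero stable map to some member of $\mathcal S$, and receives one from some member of $\mathcal S$.*

Indeed, the objects $Z$ with $\underline{\mathrm{Hom}}(M,Z)=0$ form an extension-closed class that does not contain $M$, so it cannot contain $\mathcal S$. The other half is dual. In particular, no sms properly contains another.

## 3. A lifting lemma

**Lemma 1.** *Let $\mathcal S=\mathcal U\sqcup\Omega^{-1}\mathcal V$ be an sms, where $\mathcal U$ and $\mathcal V$ are $\nu$-stable semibricks of non-projective modules and $\operatorname{Hom}_A(\mathcal U,\mathcal V)=0$. Then there is $T\in\mathsf{2tilt}(A)$ with $\mathcal U_T=\mathcal U$ and $\mathcal V_T=\mathcal V$. In particular, $\mathfrak F(T)=\mathcal S$.*

*Proof.* Let $(\mathcal T,\mathcal F)$ be the torsion pair generated by $\mathcal U$, so that
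$$\mathcal F=\{N:\operatorname{Hom}_A(\mathcal U,N)=0\}.$$
Then $\mathcal U\subseteq\mathcal T$ and $\mathcal V\subseteq\mathcal F$. Let $T$ be the corresponding silting complex. The torsion pair is $\nu$-stable, so $\nu T\cong T$ by (F3), and $T$ is tilting by (F2). We make two observations.

(a) *Every nonzero $M\in\mathcal T$ receives a nonzero map from a member of $\mathcal U$.* This holds because $M\notin\mathcal F$.

(b) *Every non-projective $N\in\mathcal F$ has a nonzero map to a member of $\mathcal V$.* By (W), there is $S\in\mathcal S$ with $\underline{\mathrm{Hom}}(S,N)\ne0$. Since $N\in\mathcal F$, we have $S\notin\mathcal U$, and so $\nu\Omega S\in\mathcal V$. By (F1), $\underline{\mathrm{Hom}}(N,\nu\Omega S)\neq0$.

Let $M\in\mathcal U_T$. By (a), there is a nonzero map $U\to M$ with $U\in\mathcal U$. It is an epimorphism in $\mathcal H_T$, because $M$ is simple there. Let $K\in\mathcal H_T$ be its kernel. Taking cohomology gives an exact sequence of modules
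$$0\to H^0K\to U\to M\to0,\qquad H^0K\in\mathcal T.$$
If $H^0K\ne0$, then (a) gives a nonzero non-surjective map $U'\to U$ with $U'\in\mathcal U$. This is impossible in a semibrick. Hence $M\cong U$, and $\mathcal U_T\subseteq\mathcal U$.

Let $N\in\mathcal V_T$. By (b), there is a nonzero map $N\to V$ with $V\in\mathcal V$. Then $N[1]\to V[1]$ is a monomorphism in $\mathcal H_T$. Its cokernel $C\in\mathcal H_T$ gives an exact sequence of modules
$$0\to N\to V\to H^{-1}C\to0,\qquad H^{-1}C\in\mathcal F.$$
If $H^{-1}C\neq0$, it is non-projective because $V$ is indecomposable. Then (b) gives a nonzero non-injective map $V\to V'$ with $V'\in\mathcal V$, which is again impossible. Hence $N\cong V$, and $\mathcal V_T\subseteq\mathcal V$.

By (2.1), $\mathfrak F(T)\subseteq\mathcal S$. Both are sms's, so they are equal, and both inclusions above are equalities. ∎

## 4. Uniserial modules and Nakayama stability

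For integers $a<b\le a+\ell+1$, let $M(a,b)$ be the uniserial module with composition factors $S_a,S_{a+1},\dots,S_{b-1}$ from top to socle. Indices of simple modules are read modulo $n$. These are all the indecomposable modules, and $M(a,b)$ determines $(a,b)$ up to translation by $\mathbb Z(n,n)$. The projective ones are $P_a=M(a,a+\ell+1)$. For $b-a\le\ell$,
$$\Omega M(a,b)=M(b,a+\ell+1),\qquad \nu M(a,b)=M(a-\ell,b-\ell).$$
Thus $\nu$ preserves length, and $\Omega^{\pm1}$ replaces length $s$ by $\ell+1-s$.

The space $\operatorname{Hom}_A(M(a,b),N)$, for $N$ indecomposable, has a basis consisting of the maps
$$M(a,b)\twoheadrightarrow M(a,d)\hookrightarrow M(c,d)=N.$$
There is one for each pair $(c,d)$ representing $N$ such that
$$c\le a<d\le b. \tag{4.1}$$
A map factors through a projective exactly when it lifts to the projective cover of $N$. Applying (4.1) to that cover shows that such maps are spanned by the basis elements with $c+\ell+1\le b$. So the stable Hom space has a basis indexed by the pairs $(c,d)$ representing $N$ such that
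$$c\le a<d\le b\le c+\ell. \tag{4.2}$$
We abbreviate condition (4.2) to $(a,b)\to(c,d)$.

Call an indecomposable non-projective module *short* if its length is at most $(\ell+1)/2$, and *long* otherwise. For two short modules, (4.1) implies
$$b-c=(b-a)+(d-c)-(d-a)\le\ell.$$
Therefore
$$\operatorname{Hom}_A(M,N)=\underline{\mathrm{Hom}}(M,N)\quad\text{if $M$ and $N$ are short.} \tag{4.3}$$

**Lemma 2.** *Every sms $\mathcal S$ of $A$ is $\nu$-stable, and each simple module is the top of exactly one member of $\mathcal S$.*

*Proof.* Let $\Sigma=\{(a,b):M(a,b)\in\mathcal S\}$. The Hom condition on $\mathcal S$ and property (W) say the following.

(i) If $p,q\in\Sigma$ and $p\to q$, then $p=q$.

(ii) If $1\le b-a\le\ell$, then $(a,b)\to q$ for some $q\in\Sigma$.

The relation $(a,a+\ell)\to(c,d)$ forces $c=a$. So by (ii), every integer $a$ is the first entry of some pair $(a,f(a))\in\Sigma$. This pair is unique by (i), since $(a,b)\to(a,d)$ whenever $a<d\le b\le a+\ell$. This proves the assertion about tops.

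Fix $a$, and consider the strictly increasing sequence $a_i=f^i(a)$, for $i\geq0$. *We claim that it contains $a+\ell$.* Suppose instead that $a_r<a+\ell<a_{r+1}$. By (ii), $(a_r,a+\ell)\to(c,d)$ for some $(c,d)\in\Sigma$. This means
$$a\le c\le a_r<d\le a+\ell.$$
Since $f(c)=d<f(a_r)$, we have $c\neq a_r$. So $a_i\le c<a_{i+1}$ for some $i<r$, and then
$$a_i\le c<a_{i+1}<d\le a_i+\ell.$$
Thus $(c,d)\to(a_i,a_{i+1})$ with $d\ne a_{i+1}$, contradicting (i). This proves the claim.

Applying the claim to both $a$ and $f(a)$, we see that the sequence contains $a+\ell$ and the larger number $f(a)+\ell$. The term following $a+\ell$ is $f(a+\ell)$, so
$$f(a+\ell)\le f(a)+\ell.$$
The function $\lambda(a)=f(a)-a$ has period $n$. Hence
$$\lambda(a)\ge\lambda(a+\ell)\ge\dots\ge\lambda(a+n\ell)=\lambda(a).$$
So $f(a+\ell)=f(a)+\ell$ for all $a$, which says that $\nu\mathcal S=\mathcal S$. ∎

## 5. Proof of parts (1) and (2)

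**Surjectivity.** Given an sms $\mathcal S$, put
$$\mathcal U=\{S: S\in\mathcal S\text{ short}\},\qquad \mathcal V=\{\Omega S:S\in\mathcal S\text{ long}\}.$$
Both sets are $\nu$-stable by Lemma 2. Both consist of short modules, so both are semibricks by (4.3). Let $U\in\mathcal U$ and $V\in\mathcal V$, and write $V=\nu\Omega S$ with $S\in\mathcal S$ long. By (4.3) and (F1),
$$\operatorname{Hom}_A(U,V)=\underline{\mathrm{Hom}}(U,\nu\Omega S)\cong D\,\underline{\mathrm{Hom}}(S,U)=0.$$
Lemma 1 now gives $T\in\mathsf{2tilt}(A)$ with $\mathfrak F(T)=\mathcal S$.

**Injectivity when $\ell\ne e$.** Here $e\le\ell/2$. A $\nu$-stable semibrick containing $M(a,b)$ also contains $M(a-e,b-e)$, since $e\in\ell\mathbb Z+n\mathbb Z$. If $b-a>e$, then (4.1) gives a nonzero non-invertible map from the first module to the second. So every member of a $\nu$-stable semibrick has length at most $e\le \ell/2$.

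In (2.1), therefore, the members of $\mathcal U_T$ are short and those of $\Omega^{-1}\mathcal V_T$ are long. Thus $\mathfrak F(T)$ determines $\mathcal U_T$ and $\mathcal V_T$. These determine $\mathcal H_T$, which is the extension closure of its simple objects. Finally, $\mathcal H_T$ determines the torsion class $\mathcal H_T\cap\mathrm{mod}\,A$, and hence $T$, by (F3).

**Non-injectivity when $\ell=e$.** Here $\ell$ divides $n$. Put
$$\mathcal U=\{S_a:\ell\nmid a\},\qquad \mathcal V=\{\Omega S_a=M(a+1,a+\ell+1):\ell\mid a\}.$$
These are $\nu$-stable, and they are semibricks by (4.1). No member of $\mathcal V$ has its socle in $\mathcal U$, so $\operatorname{Hom}_A(\mathcal U,\mathcal V)=0$. Moreover, $\mathcal U\sqcup\Omega^{-1}\mathcal V$ is the set of simple modules, which is $\mathfrak F(A)$. Lemma 1 gives $T$ with $\mathfrak F(T)=\mathfrak F(A)$ and $\mathcal V_T\ne\emptyset$. Since $\mathcal V_A=\emptyset$, we have $T\not\cong A$. ∎

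## 6. Proof of part (3)

Put $B=E_T$. The equivalence $\Phi_T$ and the induced stable equivalence preserve triangles, minimal approximations and $\nu$-orbits. So we may work over $B$. There $T$ becomes $B=P\oplus Q$, with $P$ corresponding to $X$, and $\mathfrak F(T)$ becomes the set of simple $B$-modules. Let $\mathcal X$ be the set of simple quotients of $P$. This defines the bijection between orbits.

Every extension in the stable category is realised by a short exact sequence. Hence $\langle\mathcal X\rangle$ consists, up to stable isomorphism, of the modules with all composition factors in $\mathcal X$. These are the modules $N$ with $\operatorname{Hom}_B(Q,N)=0$.

**The mutated system.** Let $S\notin\mathcal X$ be simple, with projective cover $P_S\in\operatorname{add}Q$. Let $R$ be the sum of the images of all maps $Q\to\operatorname{rad}P_S$. Put
$$Z=(\operatorname{rad}P_S)/R,\qquad S^*=P_S/R.$$
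Then $\operatorname{Hom}_B(Q,Z)=0$. Every map from $\Omega S=\operatorname{rad}P_S$ to a module $N$ with $\operatorname{Hom}_B(Q,N)=0$ kills $R$. So the projection $p:\Omega S\to Z$ is a left $\langle\mathcal X\rangle$-approximation.

It is minimal in the stable category. Indeed, if $\varphi p-p$ factors through a projective for some $\varphi\in\operatorname{End}_B(Z)$, then it extends to $P_S$, because projectives are injective. Since $\operatorname{Hom}_B(P_S,Z)=0$, we get $\varphi p=p$ and so $\varphi=1$.

The sequence $0\to Z\to S^*\to S\to0$ is the pushout of $0\to\Omega S\to P_S\to S\to0$ along $p$. Thus $S^*$ is the object in the definition of $\mu^-_{\mathcal X}$.

**The mutated complex.** Let $g:P\to Q'$ be a minimal left $\operatorname{add}Q$-approximation, with cone $C$. The mutated complex is $T'=C\oplus Q$. We claim that
$$-\circ g:\operatorname{Hom}_B(Q',S^*)\longrightarrow\operatorname{Hom}_B(P,S^*)$$
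is bijective. It is surjective because a map $P\to S^*$ lifts to $P_S$, and the lift factors through $g$.

For injectivity, suppose $hg=0$, and lift $h$ to $h':Q'\to P_S$. Choose $r:Q''\to P_S$ with image $R$ and $Q''\in\operatorname{add}Q$. The image of $h'g$ lies in $R$. Since $P$ is projective and $g$ is an approximation, $h'g=rvg$ for some $v:Q'\to Q''$. Replacing $h'$ by the lift $h'-rv$, we may assume $h'g=0$.

If $h'$ were surjective, it would split, and $g$ would land in a proper direct summand of $Q'$. This contradicts minimality. So $h$ lands in $\operatorname{rad}S^*=Z$, and hence $h=0$. This proves the claim.

The claim says that $\operatorname{Hom}(C,S^*[i])=0$ for all $i$. Therefore
$$\operatorname{Hom}(T',S^*[i])\cong\operatorname{Hom}(Q,S^*[i])\cong\operatorname{Hom}(Q,S[i]).$$
For $S'\in\mathcal X$, we have $\operatorname{Hom}_B(Q,S')=0$, and therefore
$$\operatorname{Hom}(T',S'[1][i])\cong\operatorname{Hom}(P,S'[i]).$$
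In both cases the result is $k$ for $i=0$ and zero otherwise. So the $n$ distinct objects $S^*$ and $S'[1]$ correspond to one-dimensional $E_{T'}$-modules. As $E_{T'}$ has $n$ simple modules, these objects make up $\mathcal L_{T'}$. Their images in the stable category are exactly the members of $\mu^-_{\mathcal X}(\mathfrak F(T))$, which proves the formula.

If $\ell\ne e$, then $\mathfrak F$ is injective on vertices by (2). It takes distinct arrows to distinct arrows because $X\mapsto\mathcal X$ is injective. ∎

## 7. Proof of part (4)

We continue over $B$. Suppose that two distinct orbits $\mathcal X,\mathcal Y$ in $\mathcal S=\mathfrak F(T)$ give the same mutation. By Lemma 2, $\mathcal S$ has $e$ orbits, so $\ell\ge e\ge2$. It suffices to show that $\ell=2$.

For a simple $B$-module $S$, put $H_S=\operatorname{rad}P_S/\operatorname{soc}P_S$. This is the middle term of the Auslander–Reiten triangle starting at $\Omega S$ [ASS, Ch. IV], and triangle equivalences preserve such triangles. Over $A$, the almost split sequence starting at a module of length $t$ has middle summands of lengths $t-1$ and $t+1$ [ASS, Ch. V].

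So if $S$ corresponds to an $A$-module of length $s$, then $H_S$ corresponds to a sum of two uniserial modules of lengths
$$\ell-s\quad\text{and}\quad\ell+2-s. \tag{7.1}$$
The first is stably zero only for $s=\ell$, and the second only for $s=1$. Since $\ell\ge2$, we get $H_S\ne0$. Thus $\operatorname{rad}P_S$ is not simple, and any map from it to a simple module $S'$ kills its simple socle. This gives
$$\operatorname{Ext}_B^1(S,S')\cong\operatorname{Hom}_B(H_S,S'). \tag{7.2}$$

Let $Y\in\mathcal Y$. The module $P_Y/\operatorname{soc}P_Y=\Omega^{-1}\nu^{-1}Y$ belongs to $\mu^-_{\mathcal Y}(\mathcal S)=\mu^-_{\mathcal X}(\mathcal S)$ but not to $\Omega^{-1}\mathcal X$. It is therefore one of the modules $S^*$ of Section 6, and its radical $H_Y$ has all composition factors in $\mathcal X$. By symmetry, $H_S$ has all composition factors in $\mathcal Y$ for every $S\in\mathcal X$. Now (7.2) gives $\operatorname{Ext}^1_B(\mathcal X,\mathcal X)=0$, so $H_Y$ is a direct sum of members of $\mathcal X$.

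Let $x$ and $y$ be the common lengths of the $A$-modules in $\mathcal X$ and $\mathcal Y$ respectively. For $s=y$, the two numbers in (7.1) cannot both equal $x$, so one summand is stably zero. Hence $y\in\{1,\ell\}$ and $x\in\{\ell-1,2\}$. By symmetry, also $x\in\{1,\ell\}$. This forces $\ell=2$. ∎

**The exception is necessary.** Let $\ell=2$, let $n$ be even, and take $T=A$. The simple modules form two orbits, given by the parity of the index. By Section 6, mutation at either orbit gives the set of all indecomposable modules of length $2$.
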